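# Exact Avalanche Exponent and Finite Correlation Length in a Deflating Economy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model economy of Nørrelykke and Bak is analyzed rigorously, with its dynamics unchanged. Its deflation rate is found exactly. In the thermodynamic limit, avalanches measured against a threshold that deflates in step with the economy have a size distribution with exponent exactly 3/2. This power law does not come from spatial criticality: causally connected bursts of price cuts have a stretched-exponential cutoff, uniformly in system size and time. The moving threshold strings independent bursts together into the busy periods of a queue at full load.

## Introduction

Self-organized criticality [1] is usually a property of a stationary state. Nørrelykke and Bak (NB) proposed that it also occurs in systems that never become stationary [2]. Their example is a ring of traders in which the agent with the largest loss lowers his price. Simulations showed steady deflation, long jumps of the activity, and, after rescaling of the profits, avalanches with exponent $\tau=1.48\pm0.03$. NB left open whether the mean-field value 3/2 is exact. Later simulations extended the model to networks [3]. Rigorous results exist for the Bak–Sneppen model [4] and for activated random walk [5], but we know of none for this economy.

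Here we prove three theorems about it. The first gives the deflation rate. The second shows that causally connected activity has a finite range, so the spatial power laws of [2] can hold only over intermediate distances. The third gives the avalanche distribution in the thermodynamic limit. The exponent is exactly 3/2 when the threshold is deflated at the economy's current rate. When it is deflated at the constant long-run rate, we obtain the corresponding one-sided bound.

## The Model

Place $N\ge5$ agents on a ring. Agent $n$ sells to $n-1$, buys from $n+1$, and has utility $-q_n^\alpha/\alpha+q_{n+1}^\beta/\beta$, with $\alpha>\beta>0$. Put $\theta=\beta/(\alpha-\beta)$; the case simulated in [2] is $\theta=1/3$.

Agent $n$ plans to produce $(p_n/p_{n+1})^\theta$ and to buy $(p_n/p_{n+1})^{1+\theta}$. The smaller of supply and demand is traded. His planned budget, revenue and loss are therefore

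$$b_n=p_n^{1+\theta}p_{n+1}^{-\theta},\qquad m_n=\min(b_{n-1},b_n),\qquad L_n=m_{n+1}-m_n .$$

Thus $L_n$ depends only on $p_{n-1},\dots,p_{n+2}$, and

$$L_n>0\quad\Longrightarrow\quad L_n=\min(b_n,b_{n+1})-b_{n-1}.\tag{1}$$

Initial prices are independent and uniform on $[1,2]$. At step $t$ the agent with the largest loss $\ell_t$ multiplies his price by $1-\eta=e^{-\epsilon}$, where $\eta$ is uniform on $[0,\eta_{\max}]$ and $\eta_{\max}<1$. A cut by $n$ multiplies $b_n$ by $e^{-(1+\theta)\epsilon}$ and $b_{n-1}$ by $e^{\theta\epsilon}$. Write

$$a=-\ln(1-\eta_{\max}),\qquad \mu=\langle\epsilon\rangle=1+\frac{1-\eta_{\max}}{\eta_{\max}}\ln(1-\eta_{\max}).$$

We give each agent his own independent sequence of cuts in advance. The vector of budgets is then always one of countably many random vectors, each with a density. So, almost surely, $\ell_t>0$, the loser is unique, and no positive loss ever falls in a given set of measure zero.

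Following [6], call $F_t=\min_{t'\le t}\ell_{t'}$ the *edge* of the loss distribution. A *record* is a time at which $\ell_t$ is below all its earlier values. Put $f_u=2^{1+\theta}e^{-u}$, and say that a record has *level* $u$ if $\ell_t=f_u$.

A *burst* consists of the steps from one record up to, but excluding, the next. Its size $s$ is the number of these steps. Let $T_u$ be the first time at which $\ell_t\le f_u$. Then $T_0=0$, and $T_u$ is the total size of the bursts with level below $u$.

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $\theta$ and $\eta_{\max}$.

## Deflation

**Theorem 1.** *For every $N$, almost surely,*

$$\lim_{t\to\infty}\frac{\ln p_n(t)}t=\lim_{t\to\infty}\frac{\ln F_t}t=-\frac\mu N .$$

*Moreover, for all $N$ and $u\ge0$,*

$$p_n(T_u)\ge cf_u,\qquad \Pr[p_n(T_u)>xf_u]\le \frac Cx,\qquad \Big|\frac{\mu\langle T_u\rangle}N-u\Big|\le C.\tag{2}$$

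The rate $\langle\eta\rangle/[N(1-\langle\eta\rangle)]$ estimated in [2] agrees with $\mu/N$ to first order.

*Proof.* Write $f=f_u$.

*A floor.* Let $\lambda=e^{-(1+\theta)a}$ and $\kappa=\lambda/(1-\lambda)$. As long as every cut has been made at a loss of at least $f$,

$$b_n\ge y:=\min(2^{-\theta},\kappa f)\ge cf\quad\text{for all }n.\tag{3}$$

This holds initially. By (1), a loser has $b_n\ge y+f$, so after his cut $b_n\ge\lambda(y+f)\ge y$. No other budget falls. The agent with the lowest price has $p_n\ge b_n$, so prices obey (3) too. In particular $T_u$ is finite.

*Neighbors are comparable.* The ratio $b_n/b_{n+1}$ rises only when $n+1$ cuts, and by (1) it is then below one. Hence $b_n\le Bb_{n+1}$ at all times, with $B=\max(2,e^a)^{1+2\theta}$.

With $r_n=p_n/p_{n+1}$ we have $b_n/b_{n+1}=r_n^{1+\theta}r_{n+1}^{-\theta}$. Evaluating this at the largest $r_n$ shows that, at all times,

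$$p_n\le Bp_{n+1},\qquad b_n\le B^\theta p_n.\tag{4}$$

At time $T_u$ all losses are at most $f$, so (3) gives

$$b_{n+1}\le Bm_{n+2}\le B(b_n+f)\le Cb_n .$$

Evaluating the same identity at the smallest $r_n$ gives $r_n\ge c$. Thus at time $T_u$ the prices, budgets and revenues of adjacent agents agree within constant factors.

*A ceiling.* For positive integers $J$ and $h<N/2$, let $E(n,h,J)$ be the event that, at time $T_u$,

$$m_n\le(J+1)f,\qquad m_{n+2i}>Jf\quad(1\le i\le h).$$

We claim that

$$\Pr E(n,h,J)\le(C_1/J)^h.\tag{5}$$

Put $M_0=\ln(Jf)$ and $M_i=\ln m_{n+2i}$. Revenue rises by at most $f$ from one agent to the next. So on this event the numbers $z_i=M_{i-1}-M_i+3/J$ are nonnegative and sum to at most $3h/J$. This confines $(M_1,\dots,M_h)$ to a set of volume at most $(3h/J)^h/h!\le(3e/J)^h$.

Given $M_i$, one of $\ln b_{n+2i-1}$ and $\ln b_{n+2i}$ equals $M_i$, and the other is within $C$ of it. Also, $\ln p_{n+2h+1}$ is within $C$ of $M_h$. These $2h+1$ logarithms are a triangular linear function of $(\ln p_{n+1},\dots,\ln p_{n+2h+1})$, with determinant at least one. The latter vector therefore lies in a deterministic set of volume at most $(C/J)^h$.

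The successive log-prices available to an agent form a renewal sequence with a smoothly distributed starting point, so their mean density is bounded by a constant. Different agents have independent sequences. The expected number of ways to choose one log-price per agent and land in the set is thus at most $C^{2h+1}(C/J)^h$. This proves (5).

Fix an integer $K\ge\max(1,e^2C_1)$, and call $n$ *cheap* if $m_n\le Kf$ at time $T_u$. Let $D_n$ be the least $d\ge0$ for which $n-d$ is cheap. Applying (5) at $n-d$ with $h=\lfloor d/2\rfloor$ gives $\Pr(D_n=d)\le e^{1-d}$.

If no agent is cheap, apply (5) at the agent of least revenue, with $h=\lfloor(N-1)/2\rfloor\ge2$. For $J\ge K$ this gives

$$\Pr(\min_n m_n>Jf)\le N\sum_{J'\ge J}(C_1/J')^h\le CNe^{-N}/J .$$

Consequently, for any arc of $d\le N$ agents,

$$\Pr(\text{the arc contains no cheap agent})\le Ce^{-d/2}.\tag{6}$$

If some agent is cheap, then $m_n\le(K+D_n)f$. Otherwise $m_n\le\min_i m_i+Nf$. The two tail bounds give $\Pr(m_n>xf)\le C/x$, and the same follows for $p_n$.

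*The rate.* The total fall of $\sum_n\ln p_n$ by time $T_u$ is the sum of the first $T_u$ cuts $\epsilon$. Since $\langle\ln p_n(T_u)\rangle=-u+O(1)$, Wald's identity gives the last bound in (2).

The Borel–Cantelli lemma gives $\ln p_n(T_u)/u\to-1$ along integers $u$. The strong law of large numbers then gives $T_u\sim Nu/\mu$. Monotonicity of $p_n$ and $F_t$ covers the intermediate times. ∎

## Bursts

Bursts are the causally connected events of the model. An avalanche defined by a fixed, unrescaled threshold above the edge lies inside one burst. Let $Q_U$ be the number of bursts with level below $U$.

**Theorem 2.** *For all $N$, $u$ and $s\ge1$, the expected number of steps in $[T_u,T_{u+1})$ that belong to bursts larger than $s$ is at most*

$$CN\exp(-cs^{1/3}).\tag{7}$$

*As $U\to\infty$, all limit points of the mean burst size $\langle T_U\rangle/\langle Q_U\rangle$ are at most $C$. For $\eta_{\max}\le1/2$ they are at least $c'\eta_{\max}^{-1/2}$, where $c'>0$ depends only on $\theta$.*

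The bounds are uniform in both $N$ and time, so they also cover long runs on a fixed ring. The proof rests on the fact that small cuts absorb a disturbance.

**Lemma.** *Given $V>0$, there is an integer $R$ with the following property for all $u$ and all $N\ge R+2$. Suppose $n$ is cheap at time $T_u$, and call $n-R,\dots,n+1$ its zone. There is an event, involving only the unused cuts of the zone, on which two adjacent zone agents make no cut during $[T_u,T_{u+V})$. Its conditional probability is a positive constant independent of $N$ and $u$.*

*Proof.* Put $f=f_u$ and $f'=e^{-V}f$. Prices never rise, so by (4) we have $b_n\le K_1f$ from time $T_u$ on, for a constant $K_1$. Choose an even $R\ge4K_1e^V$.

By (4), all prices and budgets of the zone stay below $CB^Rf$. Choose $\delta\in(0,a]$ so that a cut $\epsilon\le\delta$ in the zone changes each budget by at most $f'/4$. Choose $I$ so that $I$ cuts of size $\delta/2$ would take any zone price below the floor (3) for $f'$.

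The event is that the next $I$ cuts of every zone agent lie in $[\delta/2,\delta]$. On it, all cuts made in the zone during the period are at most $\delta$.

We claim that once an agent $i\in[n-R,n]$ has cut in this period, he keeps $L_i>f'/2$. Four agents can change $L_i$:

- Before a cut by $i$ we have $L_i>f'$, and the cut changes $L_i$ by at most $f'/2$.
- A cut by $i-1$ lowers $b_{i-1}$, which cannot lower $L_i$.
- A cut by $i+2$ raises $b_{i+1}$, which cannot lower $L_i$.
- Before a cut by $i+1$ we have $b_{i+1}>b_i+f'$, so $b_{i+1}>b_i$ afterwards. Hence $L_i=\max(b_i-b_{i-1},0)$ both before and after, and $b_i$ has risen.

Suppose that no two adjacent zone agents are idle throughout the period. At its end, at least $R/2$ of the agents $n-R,\dots,n-1$ have loss above $f'/2$. Each idle agent $i$ among them has $L_{i+1}>0$, hence $m_{i+1}=b_i$ and $L_i\ge0$. Summing these losses gives $m_n>Rf'/4\ge K_1f$. This contradicts $m_n\le b_n\le K_1f$. ∎

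*Proof of Theorem 2.* Take $V=1$. In a long arc of $d$ agents, choose about $\sqrt d/3$ subarcs of length $\lfloor\sqrt d\rfloor$, separated from each other and from the ends by more than $R+2$. By (6), all of them contain a cheap agent, except with probability $Ce^{-c\sqrt d}$. The zones of these agents are disjoint, so the events of the lemma are conditionally independent. Hence the arc contains an idle adjacent pair, except with probability $Ce^{-c\sqrt d}$.

When a burst starts, all losses but one are below the record. Every new participant must first have his loss changed, so he is within distance two of an earlier participant. A burst therefore cannot cross an idle pair.

Let $\nu_n$ be the number of cuts made by $n$ in the period. His price stays above the floor, so

$$\Pr(\nu_n>j)\le\Pr[p_n(T_u)>e^{\mu j/4}f_u]+\Pr[\epsilon_1+\dots+\epsilon_j\le\mu j/4+C]\le Ce^{-cj}.$$

Take $d=\lfloor s^{2/3}\rfloor$. Except with probability $Ce^{-cs^{1/3}}$, every burst involving $n$ stays within distance $d$ of $n$; this is automatic if $N\le2d+1$. If such a burst is larger than $s$, one of at most $2d+1$ agents makes more than $s^{1/3}/3$ cuts.

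So $n$ takes part in a burst larger than $s$ with probability at most $Ce^{-cs^{1/3}}$. Multiply the indicator of this event by $\nu_n$, apply the Cauchy–Schwarz inequality, and sum over $n$. This gives (7).

By (2) and (7), there is a constant $s_0$ such that, for large $U$, bursts of size at most $s_0$ account for at least half of $\langle T_U\rangle$. Thus $\langle T_U\rangle\le2s_0\langle Q_U\rangle$.

For the lower bound, note from (1) that each record value equals one of the $2N$ differences $b_i-b_{i-1}$ and $b_{i+1}-b_{i-1}$. The cut made at that record changes this difference.

Any cut changes seven differences. Each of them is monotone in $\epsilon$. Once $\kappa F_t\le2^{-\theta}$, (3) shows that its slope has magnitude at least $\theta\kappa F_t$. The density of $\epsilon$ is at most $1/\eta_{\max}$. So a changed difference lands in $[e^{-x}F_t,F_t]$ with conditional probability at most $x/(\theta\kappa\eta_{\max})\le C'x$, where $C'$ depends only on $\theta$.

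Trace each record back to the last change of its difference. Either the difference landed in that interval, or it then stayed unchanged while $\ln F$ fell by more than $x$. The second case occurs at most $U/x$ times per difference. Therefore

$$\langle Q_U\rangle\le7C'x\langle T_U\rangle+2NU/x+O(1),$$

where the last term covers the initial period and is bounded as $U\to\infty$. Divide by $\langle T_U\rangle\sim NU/\mu$, take $x=\sqrt\mu$, and use $\mu\le2\eta_{\max}$. ∎

## Thermodynamic Limit

Fix $U$. We now split a large ring into independent pieces, up to level $U+1$. Constants in this section may depend on $U$.

At $u=0$ every agent is cheap. Divide the ring into blocks, each consisting of a zone, three *core* agents, and another zone. Call a block a *wall* if two conditions hold:

- Both zones satisfy the event of the lemma with $V=U+1$.
- All its initial prices lie in $[1,1+\delta']$, where $\delta'$ is so small that losses computed from such prices are below $f_{U+1}$.

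Each zone of a wall contains an idle pair. Nobody between the two pairs cuts before $T_{U+1}$, since the first to do so would still have his initial loss. So the core is frozen, whatever happens elsewhere.

Cut the ring between the second and third core agents of every wall. Blocks are walls independently, with positive probability, and the wall condition is a product of conditions on single agents. We may therefore take the resulting *segments* from an independent, identically distributed sequence, apart from one that closes the ring. Their lengths have exponential tails; call the mean $w$. By (3), the number $W$ of cuts in a segment has finite moments of all orders.

The losses of a segment's non-core agents depend only on prices in that segment. Each segment thus follows its own extremal dynamics. At time $T_u$ it has reached its own first state with all these losses at most $f_u$. Hence the bursts of the ring are the bursts of its segments, merged in order of level.

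Levels avoid any given null set, so there are densities $\gamma_s(u)$ such that

$$\langle\text{number of a segment's bursts with size }s\text{ and level in }\mathcal A\rangle=w\int_{\mathcal A}\gamma_s\,du .$$

All the integrals $\int_0^U\sum_s s^j\gamma_s\,du\le\langle W^j\rangle/w$ are finite. Put

$$\gamma=\sum_s\gamma_s,\qquad \phi=\sum_s s\gamma_s,\qquad \chi=\frac1\phi\sum_s s^2\gamma_s .$$

By the law of large numbers, $\gamma_s$ is the limiting density of bursts per agent, so it does not depend on $U$ or on the choice of walls. Likewise $T_u/N\to\int_0^u\phi$, in probability and in mean. The edge therefore follows a deterministic curve, with logarithmic decay rate $1/(N\phi)$ per step. From (2), with a constant independent of $U$,

$$\Big|\int_0^U(\mu\phi-1)\,du\Big|\le C.\tag{8}$$

We shall need that $\gamma_1>0$ almost everywhere on $\{\gamma>0\}$. Suppose $\int_{\mathcal A}\gamma>0$. Then in some ring, with positive probability, a specified cut of a specified agent starts a burst with level in $\mathcal A$, and the agent lies between two walls that do not contain him. This event does not involve the size of that cut.

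If the cut is small enough, the burst has size one: by (1) the loser's loss strictly falls, while the other losses move continuously. Hence $\int_{\mathcal A}\gamma_1>0$, which proves the claim.

## Avalanches

NB compare the losses with a deflating threshold. We start the threshold at the edge. Given a rate $v(u)>0$ and a record $t_0$ of level $u$, define the avalanche size

$$S=\min\{j\ge1:\ \ell_{t_0+j}<\ell_{t_0}e^{-v(u)j/N}\}.$$

The choice $v=1/\phi$ is the rescaling that keeps the edge stationary. The choice $v=\mu$ uses its long-run rate.

Fix $U_0<U$ with $Z=\int_{U_0}^U\phi\,du>0$. The initial transient may be discarded by taking $U_0$ large. Choose a step uniformly from $[T_{U_0},T_U)$, and let $t_0$ be the start of its burst.

**Theorem 3.** *As $N\to\infty$, the probability of size $S$ converges to*

$$P(S)=\frac1{ZS}\int_{U_0}^Udu\sum_s s^2\gamma_s(u)\Pr[Y_u(S)=S-s].\tag{9}$$

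*Here $Y_u$ is the compound Poisson process that makes jumps of size $s$ at rate $v(u)\gamma_s(u)$. Any missing mass is assigned to $S=\infty$.*

*(a) Let $v=\rho/\phi$ with $\rho$ constant. If $S\to\infty$ and $S(1-\rho)^2\to x<\infty$, then*

$$S^{3/2}P(S)\to g(x)=\frac1{Z\sqrt{2\pi}}\int_{U_0}^U\phi\sqrt\chi\;e^{-x/(2\chi)}\,du .\tag{10}$$

*In particular, for $v=1/\phi$ we have $P(S)\sim g(0)S^{-3/2}$, with $0<g(0)<\infty$.*

*(b) Let $v=\mu$. For every $j\ge1$, the limit law satisfies*

$$\liminf_{U\to\infty}\langle\min(S,j)\rangle\ge\sqrt j/10 .$$

Equation (10) has the scaling form suggested in [2], with $\tau=3/2$ and cutoff exponent $\sigma=1/2$. The control parameter, however, is the mismatch of the two rates. For a power law with $1<\tau<2$, $\langle\min(S,j)\rangle$ grows as $j^{2-\tau}$. So (b) is the integrated form of $\tau\le3/2$, and it excludes a cutoff that stays bounded in long runs.

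*Proof.* *Reduction to a queue.* Let the first burst have level $u$ and size $s$. Let $Y(j)$ be the total size of the bursts with levels in $(u,u+vj/N]$. The loss first drops below $f_{u+vj/N}$ at time $t_0+s+Y(j)$. Since the threshold decreases, it follows that

$$S=\min\{j\ge1:\ s+Y(j)\le j\}.\tag{11}$$

This is the busy period of a server who completes one unit of work per step and receives bursts as jobs.

*Poisson limit.* We use the Poisson limit theorem for superpositions [7]. A superposition of independent, individually negligible point processes tends to a Poisson process if, on bounded windows, the mean measures converge and the summed probability that one component contributes two points tends to zero.

Take $N/w+O(1)$ independent segments, and assign to a burst of level $u'$ and size $s$ the point $(N(u'-u),s)$. For almost every $u$, Lebesgue's differentiation theorem, applied to $\gamma$ and to each $\gamma_s$, shows that the mean measure tends to $\gamma_s(u)\,dx$.

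For double points, let $\gamma^{(d)}$ be the density of levels that are followed within $1/d$ by another level of the same segment. A segment has finitely many levels, so $\gamma^{(d)}\downarrow0$ almost everywhere. At a common Lebesgue point, and for every $d$, the probability that a segment has two levels in $(u,u+x/N]$ is at most $(wx/N)[\gamma^{(d)}(u)+o(1)]$. It is therefore $o(1/N)$.

Thus $Y$ converges to $Y_u$ for almost every $u$. The walk $s+Y_u(j)-j$ has independent, identically distributed integer increments that are at least $-1$. By the hitting time theorem [8], it first reaches zero at time $S$ with probability

$$\frac sS\Pr[Y_u(S)=S-s].\tag{12}$$

*Averaging.* For fixed $S$, let $X$ be the total size of the bursts with level in $[U_0,U)$ that start an avalanche of size $S$. The required probability is $\langle X/(T_U-T_{U_0})\rangle$.

Each burst counted in $X$ has size at most $S$, and whether it is counted depends only on itself and the next $S$ bursts. Adding or removing one burst therefore changes $X$ by at most $S(S+1)$. The ring differs from $\lfloor N/w\rfloor$ independent segments by $o(N)$ bursts, in probability, so we may use the latter.

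Condition on one segment and pick one of its bursts. For large $N$, the segment's own later bursts lie outside the window in (11). The other segments are independent of it and give (12) in the limit. By dominated convergence, $\langle X\rangle/N$ tends to the integral of (12) with weight $s\gamma_s(u)$, summed over $s$. Since $(T_U-T_{U_0})/N\to Z$, this proves (9).

*Part (a).* At $\rho=1$, the variable $Y_u(1)$ has mean one and variance $\chi$. Its lattice span is one because $\gamma_1>0$. Changing $\rho$ only changes the time argument to $\rho S$. The local central limit theorem for lattice variables of finite variance [9] gives

$$\sqrt S\,\Pr[Y_u(S)=S-s]\to(2\pi\chi)^{-1/2}e^{-x/(2\chi)} .$$

To pass to the limit in (9), use the Kolmogorov–Rogozin inequality [9]. It bounds the largest atom of a sum of $S$ independent copies of an integer variable by $C/\sqrt{S(1-q)}$, where $q$ is the largest atom of one copy.

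For $\rho$ near one, $v\gamma\le2$, and $Y_u(1)$ vanishes with probability $e^{-v\gamma}$. Hence $1-q\ge c\gamma/\phi\ge c/\chi$, the last step by Cauchy–Schwarz. The rescaled summand is therefore at most $Cs^2\gamma_s\sqrt\chi$. By Jensen's inequality its sum is

$$C\phi\chi^{3/2}\le C\sum_s s^{5/2}\gamma_s ,$$

which is integrable. Dominated convergence gives (10).

*Part (b).* Start the limiting queue empty, and always serve the most recent arrival. A job of size $s$ then stays for the time (11). The work left at time $j$ is at least $(Y_u(j)-j)_+$. It is at most the total original size of the jobs still present. Averaging over arrival times gives

$$\langle(Y_u(j)-j)_+\rangle\le\mu\sum_s s\gamma_s\,\langle\min(S,j)\rangle_{u,s},\tag{13}$$

where the subscripts fix the level and the size of the first burst. The left side equals $\frac12[\Delta+j(\mu\phi-1)]$, with $\Delta=\langle|Y_u(j)-j|\rangle$.

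Write $Y=Y_u(j)$, and let $Y'$ be an independent copy. Given the pooled jumps $s_i$, the difference $Y-Y'$ is $\sum_i\pm s_i$ with independent fair signs. Khintchine's inequality $\langle|\sum_i\pm s_i|\rangle\ge(\sum_i s_i^2/3)^{1/2}$ then yields

$$2\Delta\ge\langle|Y-Y'|\rangle\ge\frac{\langle\sqrt Y\rangle}{\sqrt3}\ge\frac{\sqrt j-\Delta}{\sqrt3}.$$

So $\Delta\ge\sqrt j/5$. Integrating (13) over $u$ and using (8),

$$\mu Z\,\langle\min(S,j)\rangle\ge(U-U_0)\sqrt j/10-Cj .$$

Finally, $\mu Z=U-U_0+O(1)$ by (8). ∎

## Discussion and Conclusion

In the Bak–Sneppen model the edge approaches a fixed value, and the bursts between records grow without bound [6]. In the economy the edge falls forever, records occur at a positive rate, and bursts stay small. A threshold that falls with the edge uncovers, on average, exactly one step of new work for each step performed. This balance needs no tuning of the model's parameters, and it produces the exponent 3/2 for every $\theta$ and $\eta_{\max}$.

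The last link in this argument is classical. Equation (12) is the busy-period law of queueing theory [8], and related random walks govern mean-field evolution models [10] and fiber bundles [11]. It is also known that such power laws need not signal criticality [10], and that thresholding can create them [12]. What is new here is the proof that the interacting one-dimensional economy reduces to this queue.

The results also change the reading of the loser's jumps. A jump within a burst of size $s$ is at most $2s$ long. By Theorem 2, the long-run fraction of steps with such a jump longer than $x$ is at most $C\exp(-cx^{1/3})$. As $N\to\infty$, successive bursts come from different, exchangeable segments, which accounts for the flat background fitted in [2]. The exponents 1.844 and 2.021 reported there therefore cannot be asymptotic at fixed $\eta_{\max}$.

They may still describe a wide range of distances, since the mean burst size diverges as $\eta_{\max}\to0$. That limit may belong to the class of the anisotropic model of Maslov and Zhang [13], whose avalanche exponent is 4/3. We have not proved this, and our upper bounds on the cutoff are not meant to be numerically sharp.

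Theorem 3 has two limitations. First, it takes $N\to\infty$ before $S\to\infty$ and starts each avalanche at the edge, whereas the histogram in [2] uses one rescaled threshold for a whole finite run. Second, the current deflation rate is shown to equal $\mu/N$ only on average, in the sense of (8). We have not excluded persistent oscillations around that value, which is why (b) is one-sided.

In summary, the economy deflates at the rate $\mu/N$, and its causally connected activity has a finite range. Measured against its own falling edge, it has scale-free avalanches with $\tau=3/2$ exactly.
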